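\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\R{\mathcal{R}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\Z{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\ra{\rightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}
\title[The involution on the $K$-theory of bimonoidal categories]{A short
construction of the involution on the $K$-theory of bimonoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Richter's theorem that an anti-involution
$(\zeta,\mu)$ on a bimonoidal category induces an involution on its
$K$-theory. Passing to the graph of $\zeta$ reduces the construction to
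the familiar one for rings. We also compute the square of the resulting
map. It is the identity precisely when the equation
$\zeta\circ\zeta=\id$ holds for the structure isomorphisms as well. A
braided example shows that otherwise the map can have infinite order on
homology.
\end{abstract}

\maketitle

\section{Introduction}
If $R$ is a ring with an anti-involution $\zeta$, then the conjugate
transpose $A\mapsto\zeta(A)^t$ reverses products of matrices and
preserves block sums. It therefore acts on the bar constructions
$BGL_n(R)$, provided that simplices are read backwards, and this gives the
classical involution on $K(R)$ \cite{BF}.

Baas, Dundas and Rognes \cite{BDR} define a $K$-theory space $\K(\R)$
from matrices over a bimonoidal category $\R$. By
\cite[theorem 1.1]{BDRR} such spaces model $K(ku)$, $K(ko)$ and
Waldhausen's $A(*)$. Richter \cite[theorem 4.8]{Ri} extends the
conjugate transpose to a map $\tau$ on $\K(\R)$. Here $\zeta$ reverses
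products only up to an isomorphism $\mu$, and matrix multiplication is
associative only up to an isomorphism $\alpha$. Most of her proof
\cite[lemmas 4.2, 4.4 and 4.5]{Ri} consists of diagrams that compare
$\mu$ with $\alpha$ and with the structure maps of a simplex.

The purpose of this note is to show that no such comparison is needed.
The axioms for $(\zeta,\mu)$ say that the isomorphisms $\zeta(x)\ra y$
form a bimonoidal category, the graph of $\zeta$. Both of its projections
to $\R$ are fully faithful. The first preserves products strictly and
the second reverses them strictly. We lift a simplex along the first
projection and apply the argument for rings to the second. The result is
Richter's map, and the axioms for $\mu$ are used only in a lemma in which
no matrices occur.

The statement of the theorem needs one clarification. The requirement
$\zeta\circ\zeta=\id$ can be read as an equation of plain functors, as it
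is in \cite{Ri}, or as an equation of functors together with their
structure isomorphisms. We construct the homeomorphism $\tau$ under the
first, weaker, hypothesis. This recovers everything that the proof in
\cite{Ri} establishes, since $\tau^2$ is not examined there. We then show
that $\tau^2=\id$ if and only if the second hypothesis holds. It does hold
for rings, for bipermutative categories, and for the models of $K(ku)$,
$K(ko)$ and $A(BBG)$ in \cite{Ri}. In the last section, which is not
needed for the proof, we exhibit a braided bimonoidal category for which
$\tau$ is not even an involution up to homotopy.

The graph is a standard device. It is the pseudolimit of an arrow
\cite[section 3]{La}, and trading a weak morphism for a span of strict
ones is an idea from two-dimensional monad theory \cite{BKP}. The closest
construction we know is Weelinck's strictification of monoidal categories
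with anti-involution \cite[definition 4.10]{W}, which adapts work of
Galindo \cite{G}. The reversal of simplices is the one used in
\cite{BF,St,Ri}. We use no results from these papers in the proof.
References to \cite{Ri} are to the arXiv version.

\section{Matrices and the bar construction}
We first fix the definition of $\K(\R)$. A \emph{bimonoidal category} is
a small permutative category $(\R,\oplus,0,c_\oplus)$ with a strict
monoidal structure $(\otimes,1)$ and natural isomorphisms
$$ d_\ell\colon xz\oplus yz\ra(x\oplus y)z,\qquad
   d_r\colon xy\oplus xz\ra x(y\oplus z). $$
Here $xy$ is short for $x\otimes y$. The zero is strict: multiplication
by $0$ on either side is the constant functor $0$, and $d_\ell$, $d_r$
are identities if one of their variables is $0$. The remaining axioms are
listed in \cite[definition 3.3]{EM}. We need only know that they are
equations between morphisms built from $c_\oplus$, $d_\ell$, $d_r$ and
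identities by sums, products and composition. In \cite{Ri} it is also
assumed that $d_\ell=\id$; we allow this but do not require it.

Let $M_n\R$ be the category of $n\times n$-matrices of objects and
morphisms of $\R$. It is monoidal under
$(A\cdot B)_{ij}=\bigoplus_kA_{ik}B_{kj}$, with the unit matrix $E$ as a
strict unit. The associator
$\alpha\colon A\cdot(B\cdot C)\ra(A\cdot B)\cdot C$ has the entries
\begin{equation}\label{eq:alpha}
d_\ell\circ\sigma\circ d_r^{-1},
\end{equation}
where $d_\ell$ and $d_r$ stand for sums of iterated distributivity maps,
and $\sigma$ uses $c_\oplus$ to interchange the two summations in
$\bigoplus_k\bigoplus_lA_{ik}B_{kl}C_{lj}$. The matrices that become
invertible over the ring completion of $\pi_0\R$ span a full monoidal
subcategory $GL_n\R$.

\begin{defn}\cite[definitions 3.8 and 3.12]{BDR}
An object $(A,\phi)$ of the category $B_qM_n\R$ consists of matrices
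$A^{ij}$ for $0\leq i<j\leq q$ and isomorphisms
$\phi^{ijk}\colon A^{ij}\cdot A^{jk}\ra A^{ik}$ for $i<j<k$, such that
\begin{equation}\label{eq:obj}
\phi^{ikl}\circ(\phi^{ijk}\cdot\id)\circ\alpha
 =\phi^{ijl}\circ(\id\cdot\phi^{jkl})\qquad(i<j<k<l).
\end{equation}
A morphism $f\colon(A,\phi)\ra(C,\psi)$ is a family
$f^{ij}\colon A^{ij}\ra C^{ij}$ with
\begin{equation}\label{eq:mor}
f^{ik}\circ\phi^{ijk}=\psi^{ijk}\circ(f^{ij}\cdot f^{jk})\qquad(i<j<k).
\end{equation}
We put $A^{ii}=E$ and let $\phi^{iij}$, $\phi^{ijj}$ and $f^{ii}$ be
identities. A monotone map $\theta\colon[p]\ra[q]$ then gives a functor
$\theta^*$ by substitution in the upper indices, so $BM_n\R$ is a
simplicial category. Requiring all $A^{ij}$ to lie in $GL_n\R$ defines
$BGL_n\R$, and
$$\K(\R)=\Omega B\Big(\bigsqcup_{n\geq0}|BGL_n\R|\Big),$$
where the disjoint union is a topological monoid under block sum.
\end{defn}

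We call a functor $F$ between bimonoidal categories \emph{strict} if it
preserves $\oplus$, $0$, $c_\oplus$, $\otimes$, $1$, $d_\ell$ and $d_r$
exactly. We call it \emph{strictly reversing} if it preserves $\oplus$,
$0$, $c_\oplus$ and $1$ exactly, satisfies
$F(x\otimes y)=F(y)\otimes F(x)$ on objects and morphisms, and
interchanges $d_\ell$ and $d_r$.

\section{The graph of an anti-involution}
\begin{defn}\cite[definition 3.1]{Ri}\label{def:anti}
An \emph{anti-involution} on $\R$ is a functor $\zeta\colon\R\ra\R$ with
$\zeta\circ\zeta=\id$, together with a natural isomorphism
$\mu_{x,y}\colon\zeta(xy)\ra\zeta(y)\zeta(x)$, subject to four conditions.
\begin{itemize}
\item[(A1)] $\zeta$ preserves $\oplus$, $0$ and $c_\oplus$ exactly.
\item[(A2)] $\zeta(1)=1$ and $\mu_{1,x}=\id=\mu_{x,1}$.
\item[(A3)] $(\id\otimes\mu_{x,y})\circ\mu_{xy,z}
   =(\mu_{y,z}\otimes\id)\circ\mu_{x,yz}$.
\item[(A4)] $\mu_{x,y\oplus z}\circ\zeta(d_r)
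   =d_\ell\circ(\mu_{x,y}\oplus\mu_{x,z})$ and
   $\mu_{x\oplus y,z}\circ\zeta(d_\ell)
   =d_r\circ(\mu_{x,z}\oplus\mu_{y,z})$.
\end{itemize}
\end{defn}

Taking $y=z=0$ in the first equation of (A4) gives
$\mu_{x,0}=\mu_{x,0}\oplus\mu_{x,0}=\mu_{x,0}\circ\mu_{x,0}$, because sum
and composition agree on endomorphisms of $0$. Hence $\mu_{x,0}=\id$. The
second equation gives $\mu_{0,x}=\id$ in the same way.

The composite $\zeta\circ\zeta$ comes with the structure isomorphism
$$\nu_{x,y}=\mu_{\zeta(y),\zeta(x)}\circ\zeta(\mu_{x,y})\colon xy\ra xy.$$
We say that the anti-involution is \emph{symmetric} if $\nu=\id$, that
is, if $\zeta\circ\zeta$ is the identity as a monoidal functor. A
condition of this kind is part of the usual notion of an involutive
monoidal category \cite{E,W}. We do not assume it.

\begin{defn}
The \emph{graph} $\Gamma$ of $\zeta$ has as objects the isomorphisms
$u\colon\zeta(x)\ra y$ of $\R$. A morphism from $u$ to
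$u'\colon\zeta(x')\ra y'$ is a pair $(f\colon x\ra x',\,g\colon y\ra y')$
with $u'\circ\zeta(f)=g\circ u$. The projections
$P,Q\colon\Gamma\ra\R$ are given by $P(u)=x$, $P(f,g)=f$ and $Q(u)=y$,
$Q(f,g)=g$.
\end{defn}

Either of $f$ and $g$ can be chosen freely and determines the other. So
$P$ and $Q$ are fully faithful.

\begin{lem}\label{lem:graph}
The graph $\Gamma$ has a bimonoidal structure for which $P$ is strict and
$Q$ is strictly reversing. The sum is induced by that of $\R$, the zero
and the unit are $\id_0$ and $\id_1$, and the product is
$$u*v=(v\otimes u)\circ\mu,\qquad (f,g)*(f',g')=(f\otimes f',g'\otimes g).$$
\end{lem}
\begin{proof}
By (A1) the sum makes $\Gamma$ permutative, with twist
$(c_\oplus,c_\oplus)$. Products of morphisms are morphisms since $\mu$ is
natural. The object $\id_1$ is a strict unit by (A2), and $\id_0$
annihilates since $\mu_{x,0}=\mu_{0,x}=\id$. By (A3),
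$$(u*v)*w=(w\otimes v\otimes u)\circ(\id\otimes\mu)\circ\mu
 =(w\otimes v\otimes u)\circ(\mu\otimes\id)\circ\mu=u*(v*w).$$
By (A4) and the naturality of $d_\ell$ and $d_r$,
\begin{align*}
(u*(v\oplus w))\circ\zeta(d_r)
 &=((v\oplus w)\otimes u)\circ d_\ell\circ(\mu\oplus\mu)
  =d_\ell\circ(u*v\oplus u*w),\\
((u\oplus v)*w)\circ\zeta(d_\ell)
 &=(w\otimes(u\oplus v))\circ d_r\circ(\mu\oplus\mu)
  =d_r\circ(u*w\oplus v*w).
\end{align*}
Thus $(d_r,d_\ell)$ and $(d_\ell,d_r)$ are morphisms of $\Gamma$. We take
them as its right and left distributivity maps. Now $P$ preserves all the
structure and $Q$ reverses it, by construction. The axioms not yet
checked are equations between parallel morphisms, and they hold because
$P$ is faithful.
\end{proof}

For the same reason $M_n\Gamma$ inherits the axioms of a monoidal
category from $M_n\R$.

\section{The involution on $\K(\R)$}
For $i\in[q]$ put $\bar\imath=q-i$. For a monotone map
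$\theta\colon[p]\ra[q]$ put $\bar\theta(i)=q-\theta(p-i)$. Strictly
reversing functors can be treated just like anti-homomorphisms of rings.

\begin{lem}\label{lem:strict}
Let $F\colon\R'\ra\R$ be strictly reversing, and write $X^\dagger=F(X)^t$
for a matrix $X$ of objects or morphisms of $\R'$. The formulas
$$(T_FA)^{ij}=(A^{\bar\jmath\bar\imath})^\dagger,\qquad
  (T_F\phi)^{ijk}=(\phi^{\bar k\bar\jmath\bar\imath})^\dagger,\qquad
  (T_Ff)^{ij}=(f^{\bar\jmath\bar\imath})^\dagger$$
define functors $T_F\colon B_qM_n\R'\ra B_qM_n\R$ that preserve block
sums and satisfy $T_F\theta^*=\bar\theta^*T_F$.
\end{lem}
\begin{proof}
We have $(X\cdot Y)^\dagger=Y^\dagger\cdot X^\dagger$ for objects and for
morphisms. As $F$ interchanges $d_\ell$ and $d_r$, formula
\eqref{eq:alpha} gives $\alpha^\dagger=\alpha^{-1}$. Put $\psi=T_F\phi$.
Then $\dagger$ turns equation \eqref{eq:obj} for the indices
$\bar l<\bar k<\bar\jmath<\bar\imath$ into
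$$\psi^{ijl}\circ(\id\cdot\psi^{jkl})\circ\alpha^{-1}
 =\psi^{ikl}\circ(\psi^{ijk}\cdot\id),$$
which is \eqref{eq:obj} for $\psi$. Likewise it turns \eqref{eq:mor} for
$f$ into \eqref{eq:mor} for $T_Ff$. The last two assertions are read off
from the formulas, using $F(0)=0$ and $F(1)=1$.
\end{proof}

Now let $(\zeta,\mu)$ be an anti-involution on $\R$, and write
$X^\dagger=\zeta(X)^t$ for matrices over $\R$. Applying $\mu$ or $\nu$ to
every summand of every entry of a product gives isomorphisms
$$\mu_{A,B}\colon(A\cdot B)^\dagger\ra B^\dagger\cdot A^\dagger,\qquad
\nu_{A,B}=\mu_{B^\dagger,A^\dagger}\circ(\mu_{A,B})^\dagger\colon
A\cdot B\ra A\cdot B.$$
Richter's formulas \cite[definition 4.3]{Ri}, extended in the evident way
to morphisms, are
\begin{equation}\label{eq:tau}
(\tau A)^{ij}=(A^{\bar\jmath\bar\imath})^\dagger,\qquad
(\tau\phi)^{ijk}=(\phi^{\bar k\bar\jmath\bar\imath})^\dagger\circ\mu^{-1},
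\qquad(\tau f)^{ij}=(f^{\bar\jmath\bar\imath})^\dagger.
\end{equation}

\begin{thm}\label{thm:main}
For every bimonoidal category with anti-involution $(\R,\zeta,\mu)$, the
formulas \eqref{eq:tau} define automorphisms of the categories
$B_qGL_n\R$, and these induce a homeomorphism
$\tau\colon\K(\R)\ra\K(\R)$. Its square is induced by the simplicial
functors
\begin{equation}\label{eq:square}
(A,\phi)\mapsto(A,\phi\circ\nu^{-1}),\qquad f\mapsto f.
\end{equation}
In particular, $\tau^2=\id$ if the anti-involution is symmetric.
\end{thm}
\begin{proof}
Let $L_{q,n}\subset B_qM_n\Gamma$ be the full subcategory of those
$(A,\phi)$ for which every entry of every $A^{ij}$ is an object of the
form $\id_{\zeta(x)}$. The zero and the unit of $\Gamma$ have this form,
so these subcategories are closed under simplicial operators and block
sums. Lemmas \ref{lem:graph} and \ref{lem:strict} provide functors
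$$B_qM_n\R\xleftarrow{\ P\ }L_{q,n}\xrightarrow{\ T_Q\ }B_qM_n\R.$$
Both are isomorphisms of categories. Indeed, $P$ and $Q$ map the objects
$\id_{\zeta(x)}$ bijectively onto the objects of $\R$, so matrices
$A^{ij}$ lift uniquely along either functor. Since $P$ and $Q$ are fully
faithful, the isomorphisms $\phi^{ijk}$ and the morphisms $f^{ij}$ then
lift uniquely as well, and the lifts satisfy \eqref{eq:obj} and
\eqref{eq:mor} because their images do. Hence $\tau=T_Q\circ P^{-1}$ is
an automorphism of $B_qM_n\R$ that preserves block sums and satisfies
$\tau\theta^*=\bar\theta^*\tau$.

This automorphism is given by \eqref{eq:tau}. For $A$ and $f$ that is
immediate. For $\phi$, observe that
$\id_{\zeta(x)}*\id_{\zeta(y)}=\mu_{x,y}$. So an entry $g$ of
$\phi^{ijk}$ lifts to a morphism of $\Gamma$ from a sum $\bigoplus\mu$ to
an identity, and the second component of that morphism is
$\zeta(g)\circ(\bigoplus\mu)^{-1}$.

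As $\zeta$ induces an anti-automorphism of the ring completion of
$\pi_0\R$, a matrix $A$ lies in $GL_n\R$ if and only if $A^\dagger$ does.
Thus $\tau$ restricts to an automorphism of $B_qGL_n\R$. The relation
$\tau\theta^*=\bar\theta^*\tau$ shows that
$$[s;t_0,\ldots,t_q]\mapsto[\tau s;t_q,\ldots,t_0],\qquad
s\in|B_qGL_n\R|,\quad(t_0,\ldots,t_q)\in\Delta^q,$$
is a well-defined self-map of $|BGL_n\R|$. The same formula with
$\tau^{-1}$ gives its inverse. These maps preserve block sums, so they
form an automorphism of the monoid $\bigsqcup_n|BGL_n\R|$, and we apply
$\Omega B$.

In $\tau^2$ the two reversals cancel and $X^{\dagger\dagger}=X$. So $A$
and $f$ are unchanged, while $\phi$ becomes
$(\phi^\dagger\circ\mu^{-1})^\dagger\circ\mu^{-1}
=\phi\circ(\mu\circ\mu^\dagger)^{-1}=\phi\circ\nu^{-1}$.
\end{proof}

\begin{rem}
If $\R$, $\zeta$ and $\mu$ are topological, the formulas for $\tau$ and
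its inverse are continuous, so the theorem holds in that setting too.
\end{rem}

\begin{ex}
A ring with anti-involution has $\mu=\id$, so it is symmetric, and
\eqref{eq:tau} is the classical conjugate transpose. If $\R$ is
bipermutative, $\mu$ is the multiplicative twist $c_\otimes$, and
$\zeta(c_\otimes)=c_\otimes$, then $\nu=c_\otimes\circ c_\otimes=\id$.
This covers $\zeta=\id$ on any bipermutative category, complex
conjugation on complex vector spaces, and inversion in $G$ on finite free
$G$-sets for abelian $G$. These are the anti-involutions used in
\cite{Ri} for $K(ku)$, $K(ko)$ and $A(BBG)$.
\end{ex}

\section{Necessity of symmetry}
Theorem \ref{thm:main} accounts for every case in which $\tau$ is an
involution.

\begin{prop}
If $\tau^2$ is the identity of $\K(\R)$, then the anti-involution is
symmetric.
\end{prop}
\begin{proof}
The realization of the simplicial set of objects of $BGL_3\R$ injects
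into $\K(\R)$. Hence \eqref{eq:square} fixes every object of
$B_2GL_3\R$, and so $\nu_{A,B}=\id$ for all $A,B\in GL_3\R$. Let $A$ be
the elementary matrix with $x$ in position $(1,2)$, and let $B$ be the
one with $y$ in position $(2,3)$. Then the $(1,3)$-entry of $\nu_{A,B}$
is $\nu_{x,y}$.
\end{proof}

A braiding $\beta$ gives an anti-involution $(\id,\beta)$
\cite[proposition 5.4]{Ri}, for which $\nu$ is the double braiding. One
might hope that $\tau^2$ is then still homotopic to the identity. This
fails in the following example.

\begin{ex}
Let the objects of $\D$ be the elements $x=x_0+x_1e$ of $\Z[e]/(e^2)$.
The only morphisms are automorphisms $(x,m)$ of $x$ with $m\in\Z$,
composed by adding the integers. Put
$$(x,m)\oplus(y,m')=(x+y,\,m+m'),\qquad
  (x,m)\otimes(y,m')=(xy,\,my_0+x_0m').$$
These functors make the set of morphisms a commutative ring. So $\D$ is
bimonoidal, and even bipermutative, with identities as structure maps.

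The isomorphisms $\beta_{x,y}=(xy,x_1y_1)$ are natural, additive in each
variable, and trivial if $x$ or $y$ is $1$. The rule
$(xy)_1=x_0y_1+x_1y_0$ gives the two hexagon identities, so $\beta$ is a
braiding. The pair $(\id,\beta)$ satisfies Definition \ref{def:anti};
both sides of (A3) are given by the integer
$x_0y_1z_1+x_1y_0z_1+x_1y_1z_0$.

We write a matrix of objects as $A=A_0+A_1e$ with $A_0,A_1\in M_n(\Z)$,
and we identify its automorphisms with integer matrices. The product of
automorphisms $U$ of $A$ and $V$ of $B$ is $UB_0+A_0V$, the associator
is $0$, and
\begin{equation}\label{eq:nu}
\nu_{A,B}=2A_1B_1.
\end{equation}
\end{ex}

\begin{prop}
For $(\D,\id,\beta)$ the map $\tau$ has infinite order on
$H_3(\K(\D);\Z)$.
\end{prop}
\begin{proof}
We use the group completion theorem \cite{MS}, as applied to
bipermutative categories in \cite[definition 3.12]{BDR}. It identifies
the homology of each component of $\K(\D)$ with
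$\operatorname{colim}_nH_*(|BGL_n\D|)$, where the colimit is taken along
block sum with the unit. So it suffices to find homomorphisms
$h\colon H_3(|BGL_n\D|)\ra\Z$ that are compatible with stabilization, and
a class $z$ for which the integers $h(\tau^{2N}z)$, $N\geq0$, are
distinct.

Given $(A,\phi)\in B_qGL_n\D$ and a morphism
$f\colon(A,\phi)\ra(A,\phi')$, put $g_i=A_0^{0i}\in GL_n(\Z)$. Define
$M_n(\Z)$-valued cochains on the simplex $\Delta^q$ by
$$a^{ij}=g_iA_1^{ij}g_j^{-1},\qquad b^{ijk}=g_i\phi^{ijk}g_k^{-1},\qquad
  c^{ij}=g_if^{ij}g_j^{-1},$$
and define $b'$ from $\phi'$ in the same way. The equation
$A^{ij}A^{jk}=A^{ik}$ and the conditions \eqref{eq:obj} and
\eqref{eq:mor} give, respectively,
$$\delta a=0,\qquad\delta b=0,\qquad\delta c=b-b'.$$
Passing to a face restricts $a$, $b$ and $c$, up to a simultaneous
conjugation. Hence the integral cochains $\tr(a\cup b)$ and
$\tr(a\cup c)$ are compatible with faces.

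The homology of $|BGL_n\D|$ is that of the total complex of $C_{p,q}$,
the free abelian group on strings of $p$ composable morphisms in
$B_qGL_n\D$. The differential is $\partial'+(-1)^p\partial''$, where
$\partial'$ lowers $p$ and $\partial''$ lowers $q$. Define a $3$-cochain
$h$ by
$$h(A,\phi)=\tr(a^{01}b^{123})\ \text{ on }C_{0,3},\qquad
  h(f)=\tr(a^{01}c^{12})\ \text{ on }C_{1,2},$$
and by zero on $C_{2,1}$ and $C_{3,0}$. It vanishes on boundaries from
$C_{0,4}$ because $\delta\tr(a\cup b)=0$. It vanishes on boundaries from
$C_{1,3}$ because
$$\delta\tr(a\cup c)=\tr(a\cup b')-\tr(a\cup b).$$
It vanishes on boundaries from $C_{2,2}$ because $c$ is additive under
composition, and on the remaining ones trivially. So $h$ is a cocycle.
Stabilization pads $a$, $b$ and $c$ with zeros and therefore preserves
$h$.

Let $X_1=e_{11}$, $X_2=e_{12}$ and $X_3=e_{21}$ be matrix units in
$M_2(\Z)$. For $\pi\in\Sigma_3$ let $z_\pi\in B_3GL_2\D$ be the object
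with $A^{i-1,i}=E+X_{\pi(i)}e$ and $\phi=0$. The three matrices $E+X_ie$
commute, so $z=\sum_\pi\operatorname{sgn}(\pi)z_\pi$ is a cycle. It is
the image of the fundamental cycle in the bar complex of $\Z^3$. By
\eqref{eq:square} and \eqref{eq:nu}, the object $\tau^{2N}z_\pi$ has
$$a^{01}=X_{\pi(1)},\qquad b^{123}=-2NX_{\pi(2)}X_{\pi(3)}.$$
Therefore
\[
h(\tau^{2N}z)
=-2N\sum_\pi\operatorname{sgn}(\pi)\tr(X_{\pi(1)}X_{\pi(2)}X_{\pi(3)})
=-6N\tr(X_1[X_2,X_3])=-6N.\qedhere
\]
\end{proof}

\begin{thebibliography}{BDRR}

\bibitem[BDR]{BDR} N.~A.~Baas, B.~I.~Dundas, J.~Rognes,
\emph{Two-vector bundles and forms of elliptic cohomology}, in: Topology,
geometry and quantum field theory, London Math. Soc. Lecture Note Ser.
308, Cambridge University Press (2004), 18--45.

\bibitem[BDRR]{BDRR} N.~A.~Baas, B.~I.~Dundas, B.~Richter, J.~Rognes,
\emph{Stable bundles over rig categories}, J. Topol. 4 (2011), 623--640.

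\bibitem[BKP]{BKP} R.~Blackwell, G.~M.~Kelly, A.~J.~Power,
\emph{Two-dimensional monad theory}, J. Pure Appl. Algebra 59 (1989),
1--41.

\bibitem[BF]{BF} D.~Burghelea, Z.~Fiedorowicz, \emph{Hermitian algebraic
$K$-theory of simplicial rings and topological spaces}, J. Math. Pures
Appl. 64 (1985), 175--235.

\bibitem[E]{E} J.~M.~Egger, \emph{On involutive monoidal categories},
Theory Appl. Categ. 25 (2011), 368--393.

\bibitem[EM]{EM} A.~D.~Elmendorf, M.~A.~Mandell, \emph{Rings, modules,
and algebras in infinite loop space theory}, Adv. Math. 205 (2006),
163--228.

\bibitem[G]{G} C.~Galindo, \emph{Coherence for monoidal $G$-categories
and braided $G$-crossed categories}, arXiv:1604.01679.

\bibitem[La]{La} S.~Lack, \emph{Homotopy-theoretic aspects of 2-monads},
arXiv:math/0607646.

\bibitem[MS]{MS} D.~McDuff, G.~Segal, \emph{Homology fibrations and the
``group-completion'' theorem}, Invent. Math. 31 (1976), 279--284.

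\bibitem[Ri]{Ri} B.~Richter, \emph{An involution on the $K$-theory of
bimonoidal categories with anti-involution}, Algebr. Geom. Topol. 10
(2010), 315--342; arXiv:0804.0401.

\bibitem[St]{St} R.~Steiner, \emph{Infinite loop structures on the
algebraic $K$-theory of spaces}, Math. Proc. Cambridge Philos. Soc. 90
(1981), 85--111.

\bibitem[W]{W} T.~A.~N.~Weelinck, \emph{A topological origin of quantum
symmetric pairs}, arXiv:1804.02315.

\end{thebibliography}
\end{document}
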